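\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}

\title[Positive braid knots with small slice genus]{Positive Braid Knots with Small Topological Slice Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smooth slice genus of a positive braid knot equals its Seifert genus. The topological slice genus is known to be at least a quarter of the Seifert genus, and at least one half for torus knots. We show that the bound of one half fails for positive braid knots in general. It even fails for knots that have a torus knot in one of their unknotting sequences.
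\end{abstract}

\maketitle

\section{Introduction}

The topological slice genus $g_t(K)$ of a knot $K$ is the least genus of an oriented, locally flat surface in the $4$-ball bounded by $K$. For positive braid knots, the related smooth invariants can be read off from a diagram. If $K$ is the closure of a positive word of length $\ell$ on $p$ strands, then its unknotting number $u$, smooth slice genus $g_*$ and Seifert genus $g$ satisfy
\begin{equation}
2u(K)=2g_*(K)=2g(K)=\ell-p+1
\label{genus}
\end{equation}
(\cite{BW}, \cite{KM}, \cite{Ru2}). As Rudolph \cite{Ru1} discovered, $g_t(K)$ can be smaller. How small can the ratio $g_t/g$ be?

Lower bounds for this ratio come from the signature. The first one is due to Feller \cite{Fe}, and Greene and Liechti \cite{GL} proved the bound $1/4$. Upper bounds for its infimum come from large torus knots: $3/4$ in \cite{BFLL}, $2/3$ in \cite{Mc} and $14/27$ in \cite{BBL}. No torus knot gets below $1/2$, since the signature of a non-trivial torus knot exceeds its genus in absolute value. Feller \cite{Fe} conjectured the same for all positive braid knots, which would imply $g_t\geq g/2$. Counterexamples to his conjecture have recently appeared \cite{PB}. However, a small signature does not produce a surface, and it does not control the other Levine--Tristram signatures, which also bound $g_t$ from below. As far as we know, the inequality $g_t\geq g/2$ has remained open. We disprove it.

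\begin{theorem}
There exist positive braid knots $K$ of arbitrarily large genus, on a fixed number of strands, with
$$g_t(K)<0.4997\,g(K).$$
\end{theorem}

Our construction resembles one of Baader \cite{Ba1}. He inserts positive crossings into a positive braid until it becomes a torus knot, and concludes from (\ref{genus}) that every inserted crossing counts towards the unknotting number. We insert crossings into a torus link, at places where most of them are invisible to all the signatures. By (\ref{genus}) they still count towards the genus. This can be done by crossing changes alone. Following \cite{Ba1}, we say that $K$ can be unknotted via $L$ if some sequence of $u(K)$ crossing changes from $K$ to the trivial knot passes through $L$.

\begin{theorem}
There exist an integer $p$ and $\epsilon>0$ with the following property. For all large $m$, some positive braid knot $K_m$ on $p$ strands can be unknotted via the torus knot $T(p,mp+1)$ and satisfies $g_t(K_m)<(\frac12-\epsilon)\,g(K_m)$.
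\end{theorem}

\begin{remark}
By \cite[Lemma~2]{Ba1}, the knots of both theorems lie in unknotting sequences of larger torus knots. The constant in Theorem~1 is not optimal, and we do not determine the infimum of $g_t/g$.
\end{remark}

The braids are explicit. For a positive word $\beta$ containing every generator, let $b_1(\beta)=\ell-p+1$ be the first Betti number of its canonical Seifert surface. Let $\sig_\omega(\beta)$, for $\omega\in S^1\setminus\{1\}$, be the Levine--Tristram signatures of its closure, normalized to be positive on positive Hopf links. We put
$$s(\beta)=\max_\omega|\sig_\omega(\beta)|.$$
Inserting a letter changes each $\sig_\omega$ by at most one. Consider the word
$$X_n=\prod_{j=1}^{n}\prod_{k=1}^{n}\sigma_{n-j+k}$$
on $2n$ strands, in which one bundle of $n$ strands crosses another. Its closure is the torus link $T(n,n)$. The classical formula for the signatures of torus links \cite{Li}, which we recover in Section~2, gives
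\begin{equation}
0\leq\sig_\omega(X_n)\leq \frac{n^2}{2},\qquad \sig_{-1}(X_n)\geq\frac{n^2}{2}-1.
\label{torus}
\end{equation}
Now let $B,N\geq 2$ and $n=NB^3$. Let $P$ be the set of letters of $X_n$ with indices
\begin{equation}
\begin{aligned}
j&=1+(a_0B^3+a_1B^2+a_2B+a_3),\\
k&=n-(a_4B^3+a_3B^2+a_2B+a_1),
\end{aligned}
\label{digits}
\end{equation}
where $0\leq a_0,a_4<N$ and $0\leq a_1,a_2,a_3<B$ are integers. This reversal of digits is the one used for the van der Corput--Hammersley point sets. We have $|P|=N^2B^3$, and we put $d=(N-1)^2(B-1)^3$. Both theorems follow from two lemmas, proved in Sections~2 and~3.

\begin{lemma}
Let $\beta$ be a positive word that contains every generator and has $X_n$ as a subword of consecutive letters. Let $\beta'$ and $\beta''$ be obtained by replacing the letters in $P$ by their squares and by their cubes, respectively. Then, for all $\omega$,
$$\sig_\omega(\beta')\leq\sig_\omega(\beta)+|P|-d.$$
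If $B$ and $N$ are divisible by $5$, then also
$$\sig_\omega(\beta'')\leq\sig_\omega(\beta)+2|P|-d-5^{-5}|P|.$$
\end{lemma}

\begin{example}
For $B=7$ and $N=18$, we have $b_1(X_n')=38217061$. By (\ref{torus}) and Lemma~1, $s(X_n')\leq 19107846$. Thus all the signatures of this link are smaller than $b_1/2$.
\end{example}

\begin{lemma}
Let $\beta$ be a positive word on $p$ strands containing every generator, with
$$\tfrac13 b_1(\beta)+2p\leq s(\beta)\leq b_1(\beta)-9p.$$
Let $\tau_m$ be positive words of length less than $p$ such that the closure $K_m$ of $\beta^m\tau_m$ is a knot. Then
$$\limsup_{m\to\infty}\frac{2g_t(K_m)}{m}\leq s(\beta)+4p.$$
\end{lemma}

Such words $\tau_m$ always exist, since two components of a closed braid can be merged by adding one letter. If $\beta$ has length $\ell$, then (\ref{genus}) turns the conclusion of Lemma~2 into
\begin{equation}
\limsup_{m\to\infty}\frac{g_t(K_m)}{g(K_m)}\leq\frac{s(\beta)+4p}{\ell}.
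\label{ratio}
\end{equation}

\begin{proof}[Proof of Theorem~1]
Take $B=7$, $N=400$ and the word $X_n'$. Then $p=686N$ and $\ell=n^2+|P|=117992N^2$. By (\ref{torus}) and Lemma~1,
$$\frac{n^2}{2}-1-|P|\leq s(X_n')\leq \frac{n^2}{2}+|P|-d\leq 58951.5\,N^2+432N.$$
Hence Lemma~2 applies. The right-hand side of (\ref{ratio}) is at most
$$\frac{58951.5+3176/400}{117992}<0.4997. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~2]
Take $B=N=50000$ and $p=2n=2B^4$. Since $X_n$ is a positive permutation braid, the full twist on $p$ strands has a positive word $\beta$ starting with $X_n$. Its closure is $T(p,p)$, so (\ref{torus}) applies to $\beta$, with $p$ in place of $n$. The word $\beta''$ has length $\ell=p(p-1)+2|P|$. As $s(\beta'')$ differs from $p^2/2$ by at most $2|P|+1$, Lemma~2 applies to $\beta''$. Since $|P|=B^5$ and $|P|-d\leq 5B^4$, Lemma~1 gives
$$\frac{\ell}{2}-\bigl(s(\beta'')+4p\bigr)\geq 5^{-5}B^5-5B^4-\frac92\,p=2B^4>0.$$
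Let $K_m$ be the closure of $(\beta'')^m\sigma_1\cdots\sigma_{p-1}$. The bound on $g_t(K_m)$ follows from (\ref{ratio}). Changing one crossing in each of the $m|P|$ cubes turns $K_m$ into $T(p,mp+1)$. By (\ref{genus}), each of these changes lowers the unknotting number by one.
\end{proof}

\section{From torus links to small signatures}

Let $\beta$ be a positive word on $p$ strands containing every generator. We call its letters crossings and read them from bottom to top. The letters $\sigma_c$ form column $c$. A \emph{brick} is a pair of consecutive crossings in one column. The bricks form a basis of the first homology group $H$ of the canonical Seifert surface. In this basis the Seifert form is, up to an overall sign, the following form $\theta$ (see \cite{Ba2}, \cite{Co}):
\begin{enumerate}
\item $\theta(A,A)=1$ for every brick $A$;
\item $\theta(A',A)=-1$ if $A'$ is the next brick above $A$ in its column;
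\item if $A'$ lies in the column to the left of $A$ and the four crossings of $A'$ and $A$ alternate, then $\theta(A',A)=-1$ if $A'$ starts first, and $\theta(A',A)=1$ if $A$ starts first;
\item all other entries vanish.
\end{enumerate}
Order the bricks by columns from left to right, and downwards within each column. Then the matrix of $\theta$ is triangular, so $\theta$ is unimodular.

We view $h\in H$ as a function on bricks. For a crossing $e$, let $h_\uparrow(e)$ and $h_\downarrow(e)$ be the values of $h$ on the bricks starting and ending at $e$. Let $h_\leftarrow(e)$ and $h_\rightarrow(e)$ be its values on the bricks of the two neighbouring columns that start below $e$ and end above $e$. Missing bricks have the value zero. Put $x_e(h)=h_\uparrow(e)-h_\downarrow(e)$. Evaluating on bricks, we find
\begin{equation}
\begin{aligned}
\theta(h,h')&=\sum_e\,(h_\uparrow-h_\leftarrow)(e)\,x_e(h'),\\
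\theta(h',h)&=\sum_e\,(h_\rightarrow-h_\downarrow)(e)\,x_e(h').
\end{aligned}
\label{seifert}
\end{equation}

We note a consequence for Section~3. Over any field, and for any scalar $\lambda$,
\begin{equation}
\dim\{h:\theta(h,\cdot)=\lambda\,\theta(\cdot,h)\}<p.
\label{corank}
\end{equation}
Indeed, by (\ref{seifert}) the condition says that $h_\uparrow-h_\leftarrow-\lambda(h_\rightarrow-h_\downarrow)$ is constant along each column. This determines $h$ recursively from its values on the lowest bricks of the $p-1$ columns.

Now extend $\theta$ sesquilinearly to $H\otimes\C$, and write $\omega=-e^{2i\phi}$ with $|\phi|<\pi/2$. Since $1-\omega=2e^{i\phi}\cos\phi$, the number $\sig_\omega(\beta)$ is the signature of the Hermitian form $Q=e^{i\phi}\theta+e^{-i\phi}\theta^*$. By (\ref{seifert}),
\begin{equation}
Q(h,h')=\sum_e y_e(h)\,\overline{x_e(h')},\quad
y(h)=e^{i\phi}(h_\uparrow-h_\leftarrow)+e^{-i\phi}(h_\rightarrow-h_\downarrow).
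\label{hermitian}
\end{equation}

Suppose that $X_n$ is a subword of $\beta$. Label its crossings by the pairs $(j,k)$. For $1\leq j,k<n$, give the label $(j,k)$ also to the brick from the crossing $(j,k)$ to the crossing $(j+1,k+1)$. The bricks above, below, to the left and to the right of the crossing $(j,k)$ are then
$$(j,k),\quad (j-1,k-1),\quad (j,k-1),\quad (j-1,k).$$
Let $f$ be a function on $\{1,\dots,n\}^2$ whose row and column sums vanish. Its double partial sums
$$F(j,k)=\sum_{j'\leq j,\;k'\leq k}f(j',k')$$
vanish when $j$ or $k$ equals $0$ or $n$. With $\zeta=-e^{-2i\phi}$, define $h_f(j,k)=\zeta^jF(j,k)$ on the bricks of $X_n$, and $h_f=0$ on all other bricks. Every vector supported on the bricks of $X_n$ arises in this way from a unique $f$.

Both $x(h_f)$ and $y(h_f)$ vanish outside $X_n$. At $e=(j,k)$, with the unit complex number $u_e=e^{i\phi}\zeta^j$, we have
\begin{equation}
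y_e(h_f)=u_ef(e),\qquad
x_e(h_f)=u_e\bigl(e^{-i\phi}F(j,k)+e^{i\phi}F(j-1,k-1)\bigr).
\label{xy}
\end{equation}
Let $E$ denote a square matrix with entries $\sgn(j-j')$. On vectors of sum zero, summation over $j'\leq j$ is the operator $\frac12(E+I)$, and summation over $j'<j$ is $\frac12(E-I)$. Therefore
\begin{equation}
\begin{gathered}
Q(h_f,h_{f'})=\langle Mf,f'\rangle,\\
M=\tfrac12\bigl(\cos\phi\,(E\otimes E+I)-i\sin\phi\,(E\otimes I+I\otimes E)\bigr).
\end{gathered}
\label{M}
\end{equation}

Summing a geometric series shows that $E$, compressed to the vectors of sum zero in $\C^n$, has the eigenvalues $-i\cot(\pi l/n)$ for $0<l<n$. So $Q$ is diagonalizable on the bricks of $X_n$, with entries
$$-\frac{\cos(\alpha+\alpha'-\phi)}{2\sin\alpha\sin\alpha'},\qquad \alpha=\frac{\pi l}{n},\quad\alpha'=\frac{\pi l'}{n},\quad 0<l,l'<n.$$
Put $t=n(\frac12+\frac{\phi}{\pi})$. An entry is positive exactly when $t<l+l'<t+n$. If $t$ is not an integer, counting gives the signature
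$$2\lfloor t\rfloor\,(n-1-\lfloor t\rfloor)+n-1.$$
If $t$ is an integer, the signature is the mean of the two adjacent values. This proves (\ref{torus}).

\begin{proof}[Proof of Lemma~1]
Identify $\C^P$ with $\C^N\otimes\C^B\otimes\C^B\otimes\C^B\otimes\C^N$ by means of the digits $a_0,\dots,a_4$. Let $Z$ be the subspace of functions whose sum over each single digit vanishes. It has dimension $d$. By (\ref{digits}), only $a_4$ varies along a row of $P$, and only $a_0$ varies along a column. Thus every $w\in Z$, extended by zero, has vanishing row and column sums, and $h_w$ is defined.

We first compute $M$ on $Z$. Let $E_r$ and $J_r$ be the matrix $E$ and the all-ones matrix, acting on the digit $a_r$. Take two points of $P$, and let $r$ and $r'$ be the first and the last index at which their digits differ. Then $j$ is compared according to $a_r$, unless $r=4$, in which case the two values of $j$ agree. Likewise $k$ is compared according to $-a_{r'}$, unless $r'=0$. Hence the restriction of the matrix $E\otimes E$ to $P$ is
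$$\sum_{r=1}^{3}(I-J_r)-\sum_{0\leq r<r'\leq4}E_rJ_{r+1}\cdots J_{r'-1}E_{r'}.$$
The restrictions of $E\otimes I$ and $I\otimes E$ are $E_0$ and $-E_4$. Every $J_r$ annihilates $Z$. By (\ref{M}), we obtain for $w\in Z$
\begin{equation}
\begin{gathered}
2\cos\phi\,|w|^2-Q(h_w,h_w)=\langle Rw,w\rangle,\\
R=\frac12\Bigl(\cos\phi\sum_{r=0}^{3}E_rE_{r+1}+i\sin\phi\,(E_0-E_4)\Bigr).
\end{gathered}
\label{R}
\end{equation}
Reversing the range of each of the digits $a_0,a_2,a_4$ is an isometry of $Z$. It changes the signs of $E_0,E_2,E_4$, hence the sign of $R$. So the spectrum of $R$, compressed to $Z$, is symmetric about zero for every $\phi$.

Now replace each $e\in P$ by two consecutive crossings, and let $A_e$ be the new brick between them. We embed $H$ into the homology of $\beta'$ by giving $A_e$ the value $h_\uparrow(e)$. In other words, the old cycles run through the lower of the two crossings. By (\ref{hermitian}), this embedding preserves $Q$, the bricks $A_e$ are mutually orthogonal, and
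$$Q(A_e,A_e)=2\cos\phi,\qquad Q(A_e,h)=e^{i\phi}\,\overline{x_e(h)}\quad(h\in H\otimes\C).$$
For $w\in Z$, put $\tilde w=\sum_{e\in P}e^{-i\phi}u_ew(e)A_e$. By (\ref{hermitian}) and (\ref{xy}), the vector $\tilde w-h_w$ is orthogonal to $H\otimes\C$. By (\ref{R}), its square is $\langle Rw,w\rangle$. The vectors $\tilde w-h_w$ therefore form a subspace of signature zero. Together with $H\otimes\C$, they span a subspace of codimension $|P|-d$ and signature $\sig_\omega(\beta)$. This proves the first inequality.

In $\beta''$ there is a second new brick $A_e'$ above each $A_e$. It has square $2\cos\phi$, it pairs with $A_e$ to a number of modulus one, and it is orthogonal to $H$ and to all other new bricks. Splitting off the bricks $A_e'$ contributes $|P|$ to the signature, and lowers the square of $A_e$ by $1/(2\cos\phi)\geq\frac12$. We repeat the previous argument with $R-I/(2\cos\phi)$ in place of $R$. By the symmetry of the spectrum, this operator has signature at most $-D$ on $Z$, where $D$ is the number of eigenvalues of the compression of $R$ in $(-\frac12,\frac12)$. Hence
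$$\sig_\omega(\beta'')\leq\sig_\omega(\beta)+2|P|-d-D.$$
The eigenvalues in question are
$$\frac12\Bigl(-\cos\phi\sum_{r=0}^{3}c_rc_{r+1}+\sin\phi\,(c_0-c_4)\Bigr),$$
where $c_r$ runs through the numbers $\cot(\pi l/N)$ for $r=0,4$, and through the numbers $\cot(\pi l/B)$ otherwise. If all $|c_r|\leq\frac13$, the absolute value is at most $\frac12\sqrt{16/81+4/9}<\frac12$. Since $\cot(2\pi/5)<\frac13$, there are at least $N/5$, respectively $B/5$, such choices for each $c_r$. Thus $D\geq5^{-5}|P|$.
\end{proof}

\section{From small signatures to locally flat surfaces}

We use the following consequence of Freedman's disc theorem (\cite{BFLL}, see also \cite{FL}). Suppose that $K$ has a Seifert surface of genus $g$ whose first homology contains a subgroup of rank $2r$ on which the Seifert matrix $W$ satisfies $\det(tW-W^T)=t^r$. Then $g_t(K)\leq g-r$.

Let $\theta$ be a bilinear form over a field. We call $v_1,\dots,v_r$ a \emph{frame} of length $r$ if $\theta(v_i,v_j)=0$ for all $i,j$, and the $2r$ linear forms $\theta(v_i,\cdot)$, $\theta(\cdot,v_i)$ are linearly independent. For a form over $\Z$, an \emph{integral frame} is a frame over $\Q$ that consists of integer vectors and is a frame modulo every prime.

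For an integral frame, the $2r$ linear forms map onto $\Z^{2r}$. So there are integer vectors $w_j$ with $\theta(v_i,w_j)=\delta_{ij}$ and $\theta(w_j,v_i)=0$. On the span of the $v_i$ and $w_j$, the form has a matrix $\left(\begin{smallmatrix}0&I\\0&*\end{smallmatrix}\right)$. Hence an integral frame of length $r$ for a Seifert form proves
\begin{equation}
g_t(K)\leq g-r.
\label{freedman}
\end{equation}

We will construct long integral frames in many copies of one Seifert form. The relevance of isotropic subgroups goes back to Taylor \cite{Ta}, and passing to many copies is in the spirit of the stable slice genus (\cite{Lv}, \cite{BL}). Step~1 below is a variant, with an additional independence condition, of a theorem of Li and Sze \cite{LS} on isotropic subspaces. The partition into triangles used there is Birch's \cite{Bi}.

\begin{proof}[Proof of Lemma~2]
Write $b=b_1(\beta)$ and $s=s(\beta)$. Let $\theta$ be the form of Section~2, with matrix $V$, so that $\theta(h,h')=h'^*Vh$ over $\C$. We will find an integer $r\geq(b-s-3p)/2$ such that $\theta^{\oplus m}$ has an integral frame of length $mr-o(m)$.

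This suffices. The bricks of $\beta^m\tau_m$ that lie within a single factor $\beta$ span a copy of $\theta^{\oplus m}$. By (\ref{genus}) and (\ref{freedman}),
$$2g_t(K_m)\leq m(b+p-1)-2mr+o(m)\leq m(s+4p)+o(m).$$

\medskip\noindent
\emph{Step 1: a real frame of length $2r$ for $\theta\oplus\theta$.}
By (\ref{corank}), the rational canonical form of $(V^*)^{-1}V$ has $\rho<p$ companion blocks. Put $b'=b-\rho$. We first pass to a subspace of dimension $b'$ on which all eigenvalues are simple.

Let $C$ be a companion block of size $\delta$. Deleting the last column of $C-\lambda I$ leaves a matrix with left kernel spanned by $(1,\lambda,\dots,\lambda^{\delta-1})$. Multiply it on the left by a $(\delta-1)\times\delta$ matrix with kernel spanned by $(c_0,\dots,c_{\delta-1})$. The determinant of the product is a non-zero multiple of $\sum c_j\lambda^j$, an arbitrary polynomial of degree $\delta-1$. Doing this in all blocks, we find complex $b\times b'$ matrices $X,Y$ such that
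$$\det\bigl(Y^T(V-\lambda V^*)X\bigr)$$
has $b'$ distinct non-zero roots. This property is the non-vanishing of a polynomial in the entries of $X$ and $Y$. A non-zero polynomial cannot vanish on all pairs $(X,\overline X)$, so we may take $Y=\overline X$. We now restrict $\theta$ to the image of $X$, where it has the invertible matrix $W=X^*VX$.

Let $r$ be the minimum, over all $\phi\in\R$, of the number of positive eigenvalues of $e^{i\phi}W+e^{-i\phi}W^*$. The forms $e^{i\phi}V+e^{-i\phi}V^*$ have nullity less than $p$. Their signatures lie between $-s$ and $s$, and the value $-s$ occurs. By the hypothesis on $s$,
\begin{equation}
3\leq\frac{b-s-3p}{2}\leq r\leq\frac{b-s}{2}\leq\frac b3-p.
\label{depth}
\end{equation}

Choose a basis of eigenvectors, $Wv=\lambda W^*v$. Two of them are orthogonal on both sides, unless their eigenvalues satisfy $\lambda\overline{\lambda'}=1$. So $\theta$ splits orthogonally into lines and planes, as follows.
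\begin{enumerate}
\item Each eigenvector $v$ with $|\lambda|=1$ spans a line, with $z=\theta(v,v)\neq0$. Since $z=\lambda\overline z$, no two of these numbers $z$ are real multiples of each other.
\item The other eigenvectors form $\nu$ pairs $v,v'$. After scaling, $\theta(v,v)=\theta(v',v')=0$, $\theta(v,v')=1$ and $\theta(v',v)=\mu$, with $|\mu|\neq1$.
\end{enumerate}
Each plane contributes exactly one positive eigenvalue for every $\phi$. Hence $r'=r-\nu$ is non-negative, and every open half-plane bounded by a line through $0$ contains at least $r'$ of the numbers $z$. By (\ref{depth}), there are $b'-2\nu\geq3r'+\nu$ of these numbers.

We claim that, as long as more than $3r'$ numbers remain, one of them can be discarded without losing the half-plane property. This is clear for $r'=0$, so let $r'\geq1$. Call a half-plane \emph{tight} if it contains exactly $r'$ numbers. If none can be discarded, then each lies in a tight half-plane. The inner unit normals of the tight half-planes form a closed set. If its convex hull misses $0$, then the two extreme tight half-planes contain all the numbers, so there are at most $2r'$. Otherwise, $0$ is a convex combination of two or three of these normals. If two suffice, there are at most $2r'+1$ numbers. If three are needed, there are at most $3r'$. This proves the claim.

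Keep $3r'$ numbers and list them in cyclic order as $z_1,\dots,z_{3r'}$. By the half-plane property, the angle from $z_j$ to $z_{j+r'}$ is less than $\pi$, indices being read modulo $3r'$. Therefore $0$ is a positive combination of $z_j,z_{j+r'},z_{j+2r'}$. The sum of the corresponding three lines thus contains an isotropic vector with three non-zero coordinates.

At least $\nu$ lines were discarded, and we assign one to each plane. On a plane,
$$\theta(v+\xi v',v+\xi v')=\overline\xi+\mu\xi$$
takes every complex value. So the sum of a plane and its line contains an isotropic vector with non-zero components in both.

Altogether, we have $r$ isotropic vectors $v_1,\dots,v_r$ in mutually orthogonal sums of eigenspaces, and none of them is an eigenvector. Consequently the $2r$ vectors $Wv_j$, $W^*v_j$ are independent, and so are the vectors $VXv_j$, $V^*Xv_j$. The real part of $\theta$ on $\C^b=\R^b\oplus\R^b$ is $\theta\oplus\theta$. The vectors $Xv_j$ and $iXv_j$ form the required real frame.

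\medskip\noindent
\emph{Step 2: frames over finite fields.}
Fix $n\geq1$ and put $\Theta=\theta^{\oplus(2n+1)}$. We show that $\Theta$ has a frame of length $2nr$ over every prime field $\F_q$.

Define $T$ by $\theta(y,x)=\theta(Tx,y)$. Choose a basis $(x_j)$ in which $T$ has rational canonical form. By (\ref{corank}), there are fewer than $p$ blocks. Let $(y_l)$ be the basis with $\theta(x_j,y_l)=\delta_{jl}$. In a block with basis $x_1,\dots,x_\delta$ we have $\theta(y_l,x_j)=\delta_{j+1,l}$ for $j<\delta$, and different blocks do not interact. From each block select the vectors $x_{3j-2}$ and $y_{3j}$ for $1\leq j\leq(\delta-1)/3$.

Every selected $x$ is orthogonal, on both sides, to every selected $y$. The forms $\theta(x,\cdot)$, $\theta(\cdot,x)$ of the selected $x$ are the coordinates of index $3j-2$ and $3j-1$ in the basis $(y_l)$, so they are independent. The forms of the selected $y$ are the coordinates of index $3j-1$ and $3j$ in the basis $(x_j)$, up to multiples of the last coordinate of the block. They are independent as well. There are at least $b/3-p\geq r$ selected vectors of each kind, and we keep $r$ of each.

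The form $\Theta$ is the tensor product of $\theta$ with the standard scalar product on $\F_q^{2n+1}$. The latter contains $n$ mutually orthogonal pairs $e_l,f_l$ with $e_l\cdot e_l=f_l\cdot f_l=0$ and $e_l\cdot f_l=1$. For odd $q$ this is the classification of quadratic forms over finite fields. For $q=2$, take a symplectic basis of the subspace of vectors of even weight. The vectors $x\otimes e_l$ and $y\otimes f_l$ form a frame of length $2nr$.

\medskip\noindent
\emph{Step 3: rational frames.}
Let $S$ be a finite set of primes. We show that $\Theta$ has a frame of length $2nr$ over $\Q$ that consists of integer vectors and is a frame modulo every $q\in S$.

At a frame, the equations $\Theta(v_i,v_j)=0$ have surjective differential, by the independence condition. By Hensel's lemma, the frames of Step~2 lift to $\Z_q$. Over $\R$, we use $n$ copies of the frame of Step~1, placed in the first $2n$ summands of $\Theta$. We prove by induction on $t$ that the first $t$ vectors of these local frames can be approximated, simultaneously and arbitrarily well, by a rational frame.

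Let $v_1,\dots,v_t$ be a close rational approximation, and let $L$ be the rational subspace defined by $\Theta(v_i,\cdot)=\Theta(\cdot,v_i)=0$ for $i\leq t$. At the next vector of each local frame, the $2t$ linear equations and the equation $\Theta(v,v)=0$ have independent differentials. By the implicit function theorem, this vector is close to a non-singular local point of the quadric
$$\{v\in L:\Theta(v,v)=0\}.$$
The space $L\otimes\R$ is close to the corresponding space for the real frame. That space contains the last summand of $\Theta$, on which the quadratic form has at least three positive and three negative squares, by (\ref{depth}). So the same holds on $L$.

By Meyer's theorem \cite[Chapter~IV]{Se}, $L$ splits off a hyperbolic plane over $\Q$. The quadric is therefore irreducible, with an equation $\xi_1\xi_2=\kappa(\xi_3,\xi_4,\dots)$. Its points with $\xi_1\neq0$ are dense among the non-singular local points, and they are parametrized by $\xi_1,\xi_3,\xi_4,\dots$. Weak approximation in $\Q$ now gives a rational point $v_{t+1}$ close to all the local ones. As independence is an open condition, this completes the induction. Finally, we clear denominators, which are prime to $S$.

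\medskip\noindent
\emph{Step 4: all primes at once.}
A frame from Step~3 fails to be a frame modulo only finitely many primes. Choose $k$ such frames one after the other, each time including in $S$ all the primes at which an earlier one fails. Then at each prime at most one of them fails. Place them in the $k$ summands of $\Theta^{\oplus k}$. This gives a rational frame of length $2nrk$. Modulo each of the finitely many exceptional primes, $2nr(k-1)$ of its vectors form a frame.

The reduction map from $\mathrm{SL}(2nrk,\Z)$ to the product of the groups $\mathrm{SL}(2nrk,\F_q)$ over the exceptional primes is onto. So, after an integral change of basis, the first $2nr(k-1)$ vectors form a frame modulo every exceptional prime. They remain a frame over $\Q$ and modulo all other primes. We have found an integral frame of length $2nr(k-1)$ in $\theta^{\oplus(2n+1)k}$. Since $n$ and $k$ can be taken arbitrarily large, $\theta^{\oplus m}$ has an integral frame of length $mr-o(m)$.
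\end{proof}

\end{document}
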